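\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}
\title[A short proof of Wu's gradient estimates]
{A short proof of Wu's gradient estimates for a nonlinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21, 58J35; Secondary 35K55}
\keywords{Gradient estimate; linearized operator; Kato's inequality; barrier;
smooth metric measure space.}

\begin{abstract}
We give a short proof of J.-Y. Wu's local elliptic gradient estimate for a semilinear
heat equation on a smooth metric measure space. The functions $|\nabla\ln u|$ and
$1+\ln(D/u)$ are compared directly under the linearized operator, without forming
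their quotient or squaring them. The same operator and cut-off function give Wu's
parabolic gradient estimate. All constants are explicit.
\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns positive smooth solutions of
\begin{equation}\label{eq}
\Big(\Delta_f-\frac{\partial}{\partial t}\Big)u+\mu(x,t)u+p(x,t)u^\alpha+q(x,t)u^\beta=0,
\end{equation}
where $\mu,p,q$ are smooth and $\alpha,\beta\in\mathbb R$. Throughout, $(M,g)$ is a
complete Riemannian manifold of dimension $n$, $f\in C^\infty(M)$, and
\[
\Delta_f=\Delta-\nabla f\cdot\nabla,\qquad \Ric_f=\Ric+\Hess f,\qquad
\Ric_f^m=\Ric_f-\frac1m\,df\otimes df .
\]
Here $0\le m<\infty$, and $m=0$ means that $f$ is constant and $\Ric^m_f=\Ric$.

For the heat equation, Li and Yau \cite{LY} proved a local space-time gradient
estimate. Hamilton \cite{Ham} found a space-only estimate on closed manifolds, and
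Souplet and Zhang \cite{SZ} localized it. Wu \cite{Wu} extended both local estimates
to \eqref{eq}, and used them to study Liouville properties and Yamabe-type equations.
Our purpose is to prove his estimates more simply.

Fix $x_0\in M$, let $r=d(x_0,\cdot)$, and put
\[
Q_{R,T}=B(x_0,R)\times[t_0-T,t_0],\qquad H_{R,T}=B(x_0,R)\times[0,T].
\]
For a function $a$ on the cylinder where $u$ is given, $a^+$ and $a^-$ denote the
numbers $\sup\max\{a,0\}$ and $\inf\min\{a,0\}$. All unlabelled suprema and infima
are over that cylinder, and $0\cdot\infty=0$. Let $\sigma$ be the supremum of
$\Delta_fr$ over the points of $\{r=1\}$ where $r$ is smooth, and let
$\sigma^+=\max\{\sigma,0\}$.

The main theorem is the elliptic estimate \cite[Theorem 1.1]{Wu}.

\begin{theorem}\label{main}
Suppose that $R\ge2$, $K\ge0$ and $\Ric_f\ge-(n-1)K$ in $B(x_0,R)$. If $u$ is a smooth
solution of \eqref{eq} in $Q_{R,T}$ with $0<u\le D$, then
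\begin{align*}
|\nabla\ln u|\le c\Big(1+\ln\frac Du\Big)\bigg[&\frac1R+\sqrt{\frac{\sigma^+}R}
+\frac1{\sqrt{t-t_0+T}}+\sqrt K+\sqrt{\mu^+}+\sup|\nabla\mu|^{\frac13}\\
&+\sqrt{[(\alpha-1)p]^++p^+}\,\sup u^{\frac{\alpha-1}2}
+\sup|\nabla p|^{\frac13}\sup u^{\frac{\alpha-1}3}\\
&+\sqrt{[(\beta-1)q]^++q^+}\,\sup u^{\frac{\beta-1}2}
+\sup|\nabla q|^{\frac13}\sup u^{\frac{\beta-1}3}\bigg]
\end{align*}
in $Q_{R/2,T}$ for $t>t_0-T$, where $c=\max\{20,\sqrt{11(n-1)}\}$.
\end{theorem}

\begin{remark}
The proof gives the dimension-free bound \eqref{explicit}, for an arbitrary smooth
nonlinearity. A change of parameters also lowers the power of the logarithm to $1/2$
in every term except $1/R$; see Remark \ref{sharp}.
\end{remark}

The same tools give the parabolic estimate \cite[Theorem 1.3]{Wu}.

\begin{theorem}\label{para}
Put $N=m+n$. Suppose that $R>0$, $K\ge0$ and $\Ric_f^m\ge-(N-1)K$ in $B(x_0,2R)$.
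Let $u$ be a positive smooth solution of \eqref{eq} in $H_{2R,T}$, and let $a_i,b_i$
be constants such that, in this cylinder,
\begin{gather*}
|\nabla p|\le a_1,\qquad|\nabla q|\le a_2,\qquad|\nabla\mu|\le a_3,\\
\Delta_fp\ge b_1,\qquad\Delta_fq\ge b_2,\qquad\Delta_f\mu\ge b_3.
\end{gather*}
For $\lambda>1$ and $0<\varepsilon<1$ define
\begin{align*}
P&=[(\alpha-1)p]^+\sup u^{\alpha-1}+[(\beta-1)q]^+\sup u^{\beta-1},\\
\gamma&=a_1|\lambda\alpha-1|\sup u^{\alpha-1}+a_2|\lambda\beta-1|\sup u^{\beta-1}
+a_3(\lambda-1),\\
\tilde K&=(N-1)K-\tfrac12[(\alpha-1)(\lambda\alpha-1)p]^-\sup u^{\alpha-1}\\
&\qquad-\tfrac12[(\beta-1)(\lambda\beta-1)q]^-\sup u^{\beta-1},\\
b_0&=\inf\big(u^{\alpha-1}b_1+u^{\beta-1}b_2\big)+b_3,\\
\Psi&=\frac32\Big[\frac{N\lambda^2}{4\varepsilon(\lambda-1)^2}\Big]^{\frac13}\gamma^{\frac43}
+\frac{N\lambda^2\tilde K^2}{2(1-\varepsilon)(\lambda-1)^2}-\lambda b_0 .
\end{align*}
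If $\Psi\ge0$, then in $B(x_0,R)\times(0,T]$, with $c_1=12$,
\begin{align*}
\frac{|\nabla u|^2}{\lambda u^2}+pu^{\alpha-1}&+qu^{\beta-1}+\mu-\frac{u_t}u
\le\frac{N\lambda}{2t}+\sqrt{\frac{N\Psi}2}+\frac{N\lambda}2P\\
&+\frac{N\lambda}{2R^2}\Big[Nc_1(1+R\sqrt K)+2c_1^2
+\frac{Nc_1^2\lambda^2}{4(\lambda-1)}\Big].
\end{align*}
\end{theorem}

Write $h=\ln u$ and $v=1+\ln(D/u)$. The proof of Theorem \ref{main} in \cite{Wu}
follows \cite{SZ}. It derives an evolution inequality for $|\nabla h|^2/v^2$,
multiplies by a space-time cut-off whose derivatives are controlled by its fractional
powers, absorbs eleven terms by Young's inequality, and treats two positions of the
maximum point. For later variants and extensions of the Souplet--Zhang estimate, see
\cite{CDGV,DD}.

The earlier work closest to ours is that of Arnaudon and Thalmaier
\cite[Sections 4--6]{AT} on the linear, unweighted heat equation, which Cheng
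\cite{Ch} extended to evolving metrics. They use stochastic analysis and barriers
$Z=C_1/t+C_2/\varphi^2+C_3$ that blow up on the parabolic boundary. Our barriers have
this shape. For the space-only estimate they compare $|\nabla u|^2/(2u)$ with
$u(1-\ln u)^2Z$. This requires Hamilton's identity for $|\nabla u|^2/u$, the
normalization $u\le e^{-3}$, and the absorption of a cross term by a weighted
Cauchy--Schwarz inequality.

Our simplification is to compare the first powers $|\nabla h|$ and $wv$, where $w$ is
a barrier. The linearized operator acts on $v$ through the equation itself, since
$v$ is an affine function of $h$. On $|\nabla h|$ it gives a linear inequality. At a
contact point the unbounded factor $v$ then survives only in the expression
\[
w^2+(v-1)\big(w^2-2|\nabla w|\big),
\]
and the last term is discarded by its sign. Thus no quotient of the unknowns is
differentiated and no term is absorbed by Young's inequality. The nonlinearity
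contributes only two constants.

The remaining ingredients are known. The weight $v$ is that of \cite{SZ}. The use of
the linearized operator is standard in Bernstein's method for Hamilton--Jacobi
equations; see \cite{Li}. We also use the Bochner formula, Kato's inequality and
Calabi's support functions \cite{Ca}. The bound on $\Delta_fr$ in terms of $\sigma$
comes from Wei and Wylie \cite{WW}, and was used for gradient estimates in
\cite{Br,Wu}.

Section \ref{sec2} contains the whole proof of Theorem \ref{main}. Theorem \ref{para}
is proved in Section \ref{sec3}.

\section{Elliptic gradient estimate}\label{sec2}
Translate time so that $t_0-T=0$, and let $k=(n-1)K$. Put
\[
G(x,t,s)=\mu+pe^{(\alpha-1)s}+qe^{(\beta-1)s}.
\]
We always evaluate $G$ and its partial derivatives at $s=h=\ln u$, so that
$\nabla G=\nabla_xG+G_s\nabla h$. Equation \eqref{eq} becomes
\begin{equation}\label{h}
h_t=\Delta_fh+|\nabla h|^2+G.
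\end{equation}
Its linearization, without the zeroth-order term, is
\[
\cL=\partial_t-\Delta_f-2\nabla h\cdot\nabla .
\]
The Bochner formula states that, for any smooth function $h$,
\[
\tfrac12\Delta_f|\nabla h|^2=\langle\nabla h,\nabla\Delta_fh\rangle+\Gamma,
\qquad\Gamma:=|\Hess h|^2+\Ric_f(\nabla h,\nabla h).
\]
Pairing the gradient of \eqref{h} with $\nabla h$ therefore gives
\begin{equation}\label{boch}
\tfrac12\cL|\nabla h|^2=-\Gamma+\langle\nabla h,\nabla G\rangle .
\end{equation}

\begin{lemma}\label{lin}
The function $v=1+\ln D-h$ satisfies $\cL v=|\nabla h|^2-G$. At points where
$\nabla h\ne0$ and $\Ric_f\ge-k$,
\[
\cL|\nabla h|\le(k+G_s)|\nabla h|+|\nabla_xG|.
\]
\end{lemma}

\begin{proof}
The first assertion is \eqref{h}. For the second, the left side of \eqref{boch}
equals $|\nabla h|\,\cL|\nabla h|-\big|\nabla|\nabla h|\big|^2$, and
$\big|\nabla|\nabla h|\big|\le|\Hess h|$ by Kato's inequality.
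\end{proof}

We next recall the standard facts needed to localize. As usual, $\Delta_fr\le\Theta$
holds at $x$ in the \emph{support sense} if, for every $\eta>0$, there is a smooth
function $\tilde r\ge r$ near $x$ with $\tilde r=r$, $|\nabla\tilde r|=1$ and
$\Delta_f\tilde r\le\Theta+\eta$ at $x$. Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{comp}
\Delta_fr\le\sigma^++kR\quad\text{on }\{1<r<R\}
\end{equation}
in this sense. Indeed, let $\xi$ be a unit-speed minimal geodesic from $x_0$ to $x$,
and take $\tilde r=\tau+d(\xi(\tau),\cdot)$ with $\tau>0$ small. This function is
smooth near $\xi((\tau,r(x)])$, and the Bochner formula gives
$(\Delta_f\tilde r)'\le k$ along that segment. As $\tau\to0$ we have
$\Delta_f\tilde r(\xi(1))\to\Delta_fr(\xi(1))\le\sigma$, because $\xi(1)$ is not a
cut point of $x_0$.

For $\rho>0$ define
\[
\varphi=1-\max\{2r/\rho-2,\,0\}^3\quad\text{on }\Omega=B(x_0,3\rho/2).
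\]
Then $0<\varphi\le1$, and $\varphi=1$ on $B(x_0,\rho)$. As a function of $r$ it is
$C^2$, with $-6/\rho\le\varphi'\le0$ and $\varphi''\ge-24/\rho^2$. Suppose that
$\Theta\ge0$ and that $\Delta_fr\le\Theta$ in the support sense on
$\Omega\cap\{r\ge\rho\}$. Replacing $r$ there by $\tilde r$, with $\eta=1/(6\rho)$, we
see that at each point of $\Omega$ the function $\varphi$ is touched from below by a
$C^2$ function $\tilde\varphi$ which satisfies, at that point,
\begin{equation}\label{cut}
|\nabla\tilde\varphi|\le\frac6\rho,\qquad
-\Delta_f\tilde\varphi\le\frac{25}{\rho^2}+\frac{6\Theta}\rho .
\end{equation}

\begin{lemma}[First contact]\label{contact}
Let $Z$ be continuous on $\overline\Omega\times[0,T]$. Let $W$ be continuous on
$\Omega\times(0,T]$, with $W\to+\infty$ as $\min\{\varphi,t\}\to0$. If $Z<W$ fails
somewhere, there is a point $(x_1,t_1)\in\Omega\times(0,T]$ such that $Z=W$ at
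$(x_1,t_1)$ and $Z\le W$ for $t\le t_1$.
\end{lemma}

\begin{proof}
Since $Z$ is bounded, the set $\{Z\ge W\}$ is compact. Take a point of it with the
least $t$.
\end{proof}

If $Z$ and $W$ are $C^2$ near such a point, then $\nabla(W-Z)=0$,
$\Delta_f(W-Z)\ge0$ and $(W-Z)_t\le0$ there. Hence
\begin{equation}\label{touch}
\cL W\le\cL Z\quad\text{at }(x_1,t_1).
\end{equation}
Our functions $W$ are decreasing in $\varphi$, so replacing $\varphi$ by
$\tilde\varphi$ near $x_1$ preserves the contact. We make this replacement whenever we
differentiate at $(x_1,t_1)$, and we omit the tilde.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho=3R/5>1$, so that $\overline\Omega\subset B(x_0,R)$. By \eqref{comp} we may
take $\Theta=\sigma^++kR$. Then \eqref{cut} gives
\[
|\nabla\varphi|\le\frac{10}R,\qquad
2|\nabla\varphi|^2-\varphi\Delta_f\varphi\le E:=\frac{270}{R^2}+\frac{10\Theta}R .
\]
Let $A=(G_s)^++G^+$ and $B=\sup|\nabla_xG|$. We may assume that these are finite,
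since otherwise the asserted bound is infinite. Put
\[
S=\Big(\frac{10\Theta}R+k+A+B^{2/3}\Big)^{1/2},\qquad
\Lambda=\frac{20}R+S,\qquad w=\frac\Lambda\varphi+\frac1{\sqrt t}.
\]
We claim that $|\nabla h|<wv$ in $\Omega\times(0,T]$.

Suppose not. Since $v\ge1$, Lemma \ref{contact} applies to $Z=|\nabla h|$ and $W=wv$.
We compute at the contact point, where $|\nabla h|=wv>0$. The barrier satisfies
\begin{align}
2|\nabla w|&\le\frac{20\Lambda}{R\varphi^2}\le w^2,\label{w1}\\
\Delta_fw-w_t&\le\frac{\Lambda E}{\varphi^3}+\frac1{2t^{3/2}}
\le\Big(\frac E{\varphi^2}+\frac1{2t}\Big)w.\label{w2}
\end{align}
Since $\nabla v=-\nabla h$, the product rule and Lemma \ref{lin} give
\[
\cL(wv)=w\big(|\nabla h|^2-G\big)-v(\Delta_fw-w_t)-2(v-1)\langle\nabla h,\nabla w\rangle .
\]
By \eqref{touch} and Lemma \ref{lin}, this is at most $(k+G_s)|\nabla h|+B$. Divide by
$|\nabla h|=wv$, and use \eqref{w2} and $G_s+G/v\le A$. The result is
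\begin{equation}\label{key}
vw^2-2(v-1)|\nabla w|\le\frac E{\varphi^2}+\frac1{2t}+k+A+\frac B{wv}.
\end{equation}
By \eqref{w1}, the left side is at least $w^2\ge\Lambda^2/\varphi^2+1/t$. On the
right, $wv\ge\Lambda\ge B^{1/3}$. As $\varphi\le1$, it follows that
\[
\Lambda^2\le E+k+A+B^{2/3}=\frac{270}{R^2}+S^2,
\]
contrary to the definition of $\Lambda$. This proves the claim.

On $B(x_0,R/2)$ we have $\varphi=1$, and so
\begin{equation}\label{explicit}
|\nabla\ln u|\le\Big(1+\ln\frac Du\Big)
\bigg[\frac{20}R+\frac1{\sqrt t}+\Big(\frac{10\sigma^+}R+11k+A+B^{2/3}\Big)^{1/2}\bigg].
\end{equation}
The form of $G$ is needed only now. It gives
\begin{align*}
A&\le\mu^++\big([(\alpha-1)p]^++p^+\big)\sup u^{\alpha-1}
+\big([(\beta-1)q]^++q^+\big)\sup u^{\beta-1},\\
B&\le\sup|\nabla\mu|+\sup|\nabla p|\sup u^{\alpha-1}+\sup|\nabla q|\sup u^{\beta-1}.
\end{align*}
The theorem follows because square roots and cube roots are subadditive.
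\end{proof}

\begin{remark}
If $f$ is constant, the usual Laplacian comparison allows
$\Theta=(n-1)(1/\rho+\sqrt K)$. Then $\Theta/R\le c(n)(R^{-2}+K)$, so the term with
$\sigma^+$ can be omitted after enlarging $c$, as in \cite[Remark 1.2]{Wu}.
\end{remark}

\begin{remark}\label{sharp}
Fix a constant $\theta\ge1$ and repeat the proof with
\[
v=\theta+\ln\frac Du,\qquad\Lambda=\frac{40}R+S\sqrt{\frac2\theta},\qquad
w=\frac\Lambda\varphi+\frac1{\sqrt{\theta t}}.
\]
Inequality \eqref{key} is unchanged, and $wv\ge\theta\Lambda\ge B^{1/3}$. Now
$4|\nabla w|\le w^2$, so the left side of \eqref{key} is at least
$\theta w^2/2\ge(800R^{-2}+S^2)/\varphi^2+1/(2t)$. This is again a contradiction,
so $|\nabla h|<wv$. Taking for $\theta$ the value of $\ell=1+\ln(D/u)$ at a given
point of $B(x_0,R/2)\times(0,T]$, we obtain
\[
|\nabla\ln u|\le\frac{80\,\ell}R+2\sqrt\ell\,\Big(\sqrt2\,S+\frac1{\sqrt t}\Big).
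\]
The second term has the square-root logarithm of Hamilton's estimate \cite{Ham}.
A related local estimate, involving $\inf u$, is in \cite{DD}.
\end{remark}

\section{Parabolic gradient estimate}\label{sec3}
Assume the hypotheses of Theorem \ref{para}, and keep $h$, $G$, $\Gamma$ and $\cL$ as
above. We may suppose that $P$ and $\Psi$ are finite. Put $\delta=1-1/\lambda$ and
$y=|\nabla h|$. By \eqref{h}, the quantity to be estimated is
\[
F=-\Delta_fh-\delta y^2.
\]
The next lemma is the computation of \cite{LY,Wu}, written in terms of $\cL$.

\begin{lemma}\label{ly}
At points where $F\ge0$,
\[
\lambda\cL F\le-\frac2NF^2-\frac{4\delta}NFy^2+\lambda PF+\Psi .
\]
\end{lemma}

\begin{proof}
Applying $\Delta_f$ to \eqref{h} gives $\cL(\Delta_fh)=2\Gamma+\Delta_fG$. Together
with \eqref{boch}, this yields
\[
\lambda\cL F=-2\Gamma-\lambda\Delta_fG-2(\lambda-1)\langle\nabla h,\nabla G\rangle .
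\]
For the summand $J=pu^{\alpha-1}$ of $G$, substituting $\Delta_fh=-F-\delta y^2$ gives
\begin{align*}
\lambda\Delta_fJ+2(\lambda-1)\langle\nabla h,\nabla J\rangle
=u^{\alpha-1}\big[&\lambda\Delta_fp+2(\lambda\alpha-1)\langle\nabla p,\nabla h\rangle\\
&+(\alpha-1)(\lambda\alpha-1)py^2-\lambda(\alpha-1)pF\big].
\end{align*}
The same holds with $(q,\beta)$ or $(\mu,1)$ in place of $(p,\alpha)$. By the
Cauchy--Schwarz inequality, $\Gamma\ge(\Delta_fh)^2/N+\Ric_f^m(\nabla h,\nabla h)$.
Hence
\[
\lambda\cL F\le-\frac2N(F+\delta y^2)^2+\lambda PF+2\tilde Ky^2+2\gamma y-\lambda b_0 .
\]
Expand the square and use the following bounds, obtained by maximizing in $y$:
\begin{gather*}
2\gamma y-\frac{2\varepsilon\delta^2}Ny^4
\le\frac32\Big(\frac N{4\varepsilon\delta^2}\Big)^{\frac13}\gamma^{\frac43},\\
2\tilde Ky^2-\frac{2(1-\varepsilon)\delta^2}Ny^4
\le\frac{N\tilde K^2}{2(1-\varepsilon)\delta^2}.
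\end{gather*}
Their right sides add up to $\Psi+\lambda b_0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{para}]
The weighted Laplacian comparison theorem \cite[Theorem A.1]{WW} says that
$\Ric_f^m\ge-(N-1)K$ along the minimal geodesics from $x_0$ implies
$\Delta_fr\le(N-1)(1/r+\sqrt K)$, in the support sense. So \eqref{cut} holds with
$\rho=R$ and $\Theta=N(1+R\sqrt K)/R$. Put
\begin{gather*}
E=\frac1{R^2}\Big[12N(1+R\sqrt K)+288+\frac{36N\lambda^2}{\lambda-1}\Big],\\
w=\frac{N\lambda}2\Big(\frac1t+P+\frac E{\varphi^2}\Big)+\sqrt{\frac{N\Psi}2}.
\end{gather*}
On $B(x_0,R)$, the function $w$ is exactly the bound in the theorem. It therefore
suffices to show that $F<w$ in $\Omega\times(0,T]$.

If this fails, Lemma \ref{contact} gives a contact point with $F=w>0$. Since
$\Delta_f(\varphi^{-2})=(6|\nabla\varphi|^2-2\varphi\Delta_f\varphi)\varphi^{-4}$, we
have there, by \eqref{cut},
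\[
\frac{|\nabla w|}w\le\frac{12}{R\varphi},\qquad
\frac{\Delta_fw-w_t}w\le\frac1t+\frac{12N(1+R\sqrt K)+266}{R^2\varphi^2}.
\]
Combine \eqref{touch} with Lemma \ref{ly} and divide by $\lambda w$:
\[
\frac{2w}{N\lambda}\le\frac{\Delta_fw-w_t}w
+\Big[\frac{24y}{R\varphi}-\frac{4\delta y^2}{N\lambda}\Big]+P+\frac\Psi{\lambda w}.
\]
The bracket is at most $36N\lambda^2/\big((\lambda-1)R^2\varphi^2\big)$, and
$\Psi/w\le\frac2N\sqrt{N\Psi/2}$. Thus the right side is at most
$2w/(N\lambda)-22/(R^2\varphi^2)$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} M. Arnaudon, A. Thalmaier, Li-Yau type gradient estimates and Harnack
inequalities by stochastic analysis, Adv. Stud. Pure Math. 57 (2010), 29--48;
arXiv:0902.2681.

\bibitem{Br} K. Brighton, A Liouville-type theorem for smooth metric measure spaces,
J. Geom. Anal. 23 (2013), 562--570.

\bibitem{Ca} E. Calabi, An extension of E. Hopf's maximum principle with an
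application to Riemannian geometry, Duke Math. J. 25 (1958), 45--56.

\bibitem{CDGV} C. Cavaterra, S. Dipierro, Z. Gao, E. Valdinoci, Global gradient
estimates for a general type of nonlinear parabolic equations, arXiv:2006.00263.

\bibitem{Ch} L.-J. Cheng, A probabilistic approach for gradient estimates on
time-inhomogeneous manifolds, arXiv:1305.0608.

\bibitem{DD} H. T. Dung, N. T. Dung, Sharp gradient estimates for a heat equation in
Riemannian manifolds, arXiv:1810.03189.

\bibitem{Ham} R. Hamilton, A matrix Harnack estimate for the heat equation, Comm.
Anal. Geom. 1 (1993), 113--126.

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator,
Acta Math. 156 (1986), 153--201.

\bibitem{Li} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques
quasilin\'eaires du second ordre, J. Analyse Math. 45 (1985), 234--254.

\bibitem{SZ} P. Souplet, Q. S. Zhang, Sharp gradient estimate and Yau's Liouville
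theorem for the heat equation on noncompact manifolds, Bull. London Math. Soc. 38
(2006), 1045--1053.

\bibitem{WW} G. Wei, W. Wylie, Comparison geometry for the Bakry-\'Emery Ricci tensor,
J. Differential Geom. 83 (2009), 377--405.

\bibitem{Wu} J.-Y. Wu, Gradient estimates for a nonlinear parabolic equation and
Liouville theorems, arXiv:1803.10619.
\end{thebibliography}
\end{document}
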